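\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,total={16cm,23cm},top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\R^n}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Entropy numbers of Sobolev embeddings and decay of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the entropy numbers of the Sobolev embedding $W^mX(\Omega)\hookrightarrow Y(\Omega)$, where $\Omega\subseteq\rn$ is a bounded Lipschitz domain and $m<n$, for every pair of rearrangement-invariant spaces $X$ and $Y$. The answer is a one-dimensional expression, and the equivalence constants do not depend on the spaces. For Orlicz spaces, it reduces to a closed formula. Its fractional version yields the conjectured order of the entropy numbers of the limiting embeddings into exponential classes, studied by Triebel in 1993, in the whole range of parameters. We also obtain the exact order for Lorentz--Zygmund spaces, including the borderline case excluded from a theorem of Edmunds and Netrusov.
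\end{abstract}


\maketitle

\section{Introduction}

The Rellich--Kondrachov theorem says that the unit ball of a Sobolev space can be covered by finitely many small balls of a suitable Lebesgue space. In applications, one often needs to know how many. This information is carried by the \emph{entropy numbers}. The $k$-th entropy number $e_k$ of an embedding is the infimum of all $\eps>0$ such that $2^{k-1}$ balls of radius $\eps$ in the target space cover the unit ball of the domain space. An embedding is compact precisely when $e_k\to0$, and the speed of the convergence controls the eigenvalues of related elliptic operators (see \cite{ET}).

The classical result is due to Birman and Solomyak \cite{BiSo}. If $\Omega\subseteq\rn$ is a bounded Lipschitz domain and $\frac1p-\frac1q<\frac mn$, then
\begin{equation*}
e_k\big(W^{m,p}(\Omega)\hookrightarrow L^q(\Omega)\big)\approx k^{-\frac mn}.
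\end{equation*}
Lebesgue spaces thus show nothing between this rate and the loss of compactness. The transition becomes visible on finer scales, where it has proved difficult to describe. Triebel \cite{Tr:93} studied the embeddings of the spaces $H^{n/p}_p(\Omega)$ and $B^{n/p}_{p,p}(\Omega)$, $1<p<\infty$, into $\exp L^\nu(\Omega)$, which are compact for $0<\nu<p'$. His upper and lower estimates match for small $\nu$. The lower ones were conjectured to be sharp throughout, which amounts to
\begin{equation}\label{E:triebel}
e_k\approx k^{-\min\{\frac1p,\frac1\nu-\frac1{p'}\}},\qquad 0<\nu<p'.
\end{equation}
The upper estimates were improved by K\"uhn \cite{Ku} and by K\"uhn and Schonbek \cite{KS}, and logarithmic Sobolev spaces were considered in \cite{EG}, but we know of no proof of \eqref{E:triebel} in the whole range. For $1<p<\frac nm$ and $p^*=\frac{np}{n-mp}$, Edmunds and Netrusov \cite{EN} proved that
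\begin{equation}\label{E:EN}
e_k\big(W^{m,p}(\Omega)\hookrightarrow L^{p^*,p^*;-\sigma}(\Omega)\big)\approx k^{-\min\{\sigma,\frac mn\}}
\end{equation}
on a cube, provided that $\sigma>0$ and $\sigma\neq\frac mn$. The target here is a Zygmund space (see Section~\ref{sec:prel} for the notation).

The qualitative theory no longer proceeds scale by scale. By the \emph{reduction principle} of \cite{EKP,KP:06}, an embedding $W^mX(\Omega)\hookrightarrow Y(\Omega)$ with rearrangement-invariant $X$ and $Y$ holds if and only if the operator $f\mapsto\int_t^1f(s)s^{\frac mn-1}\,\d s$ is bounded from $X$ to $Y$. Compactness is characterized in the same generality in \cite{KP:08,Sl,CM}. Lang, Mihula and Pick \cite{LMP} showed how delicate this property is: an embedding may remain noncompact after its optimal target has been enlarged to a space with an essentially smaller fundamental function. It is natural to ask whether the quantitative theory can be made as complete as the qualitative one.

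\begin{question}\label{q:1}
Is there a reduction principle for entropy numbers? In other words, is there a one-dimensional expression that is equivalent to $e_k(W^mX(\Omega)\hookrightarrow Y(\Omega))$ for all $k$ and all rearrangement-invariant spaces $X$ and $Y$?
\end{question}

Our principal result, Theorem~\ref{T:main}, answers this question affirmatively. Set $\alpha=\frac mn$ and $\ell(t)=1+\log_2\frac1t$. We call a finite family of pairwise disjoint intervals $(a_j,b_j)$ \emph{admissible} if $0<2a_j\le b_j\le1$ for every $j$. Define
\begin{equation}\label{E:def}
\E_k=\sup_{\{(a_j,b_j)\}}\ \sup_{\substack{f\ge0\\ \|f\|_X\le1}}\ \min_{\substack{N_j\ge0\\ \sum_jN_j\ell(b_j)\le k}}\Bigg\|\sum_j\frac{\chi_{(a_j,2a_j)}}{(1+N_j)^{\alpha}}\int_{a_j}^{b_j}f(t)t^{\alpha-1}\,\d t\Bigg\|_Y,
\end{equation}
where the first supremum runs over admissible families and the $N_j$ are real numbers. We shall prove that
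\begin{equation}\label{E:main}
e_k\big(W^mX(\Omega)\hookrightarrow Y(\Omega)\big)\approx\E_k,
\end{equation}
with constants depending only on $m$ and $\Omega$. Nothing is assumed about $X$ and $Y$, and the endpoint spaces $L^1$ and $L^\infty$ are included. One can read \eqref{E:def} as a distribution of $k$ bits. Locating a spike of measure $b$ costs about $\ell(b)$ bits, and the right to locate $N$ spikes reduces the error by the factor $(1+N)^{\alpha}$.

If only one interval is allowed in \eqref{E:def}, the resulting quantity is governed by the decay of
\begin{equation}\label{E:D}
\D(b)=\sup_{0<a\le b/2}\varphi_Y(a)\,\big\|t^{\alpha-1}\chi_{(a,b)}(t)\big\|_{X'},\qquad b\in(0,1].
\end{equation}
This function depends on $Y$ only through its fundamental function $\varphi_Y$, which brings us to a quantitative form of the problem considered in \cite{LMP}.

\begin{question}\label{q:2}
When are the entropy numbers determined by the decay of $\D$?
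\end{question}

We shall see in Theorem~\ref{T:orlicz} that this happens for \emph{every} pair of Orlicz spaces. For such pairs,
\begin{equation}\label{E:orlicz}
e_k\big(W^mX(\Omega)\hookrightarrow Y(\Omega)\big)\approx\max_{1\le j\le k}\Big(\frac jk\Big)^{\frac mn}\D(2^{1-j}).
\end{equation}
The formula already fails for Lorentz--Zygmund spaces (Remark~\ref{R:last}). We then return to the concrete problems with which we began.

\begin{question}\label{q:3}
What is the exact order of the entropy numbers in the limiting cases left open by \eqref{E:triebel} and \eqref{E:EN}?
\end{question}

Theorem~\ref{T:triebel} establishes \eqref{E:triebel} for all $p$ and $\nu$, by means of a fractional version of \eqref{E:main}. Theorem~\ref{T:LZ} treats Lorentz--Zygmund spaces. It shows that \eqref{E:EN} stays true for $\sigma=\frac mn$, whereas other borderline cases carry a logarithmic factor, whose power we find. The paper \cite{EN}, which is the closest predecessor of ours, also extends \eqref{E:EN} to some more general spaces, and we claim no novelty for the nonborderline cases of Theorem~\ref{T:LZ}(i).

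Several of our tools are known. Approximation on adaptive dyadic partitions comes from \cite{BiSo}. The use of trees to keep the number of partitions small appears in \cite{CDDD}, and Lifshits \cite{Li} used it to settle a critical case for summation and Volterra operators. The passage from approximation to covering is Carl's argument \cite{Ca} in its nonlinear form (cf.~\cite{Te}), and our lower estimate is a weighted variant of the Gilbert--Varshamov argument. The new difficulty is that general norms have no additivity over cubes, so it is unclear which cubes should be divided. We first replace $Y$ by $L^1$ with a fixed weight from the unit ball of $Y'$, and we build a tree adapted to this weight. The minimax theorem then provides a random tree that serves all the weights at once, and a majority vote turns it into a single tree.

Let us comment on the scope of the results. As in \cite{LMP}, we assume that $m<n$, for otherwise every $W^mX(\Omega)$ is embedded into $L^\infty(\Omega)$. Our target spaces are taken with respect to the Lebesgue measure; the more general Ahlfors measures of \cite{LMP} are not treated. For fractional smoothness, we take $X=L^p$, while $Y$ remains arbitrary.

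Section~\ref{sec:prel} contains the notation and the known results that we use. Question~\ref{q:1} is answered in Section~\ref{sec:red}, and Section~\ref{sec:fund} deals with Questions~\ref{q:2} and~\ref{q:3}.

\section{Background material}\label{sec:prel}

We write $A\lesssim B$ if $A\le CB$ with a constant $C$, and $A\approx B$ if $A\lesssim B\lesssim A$. Constants never depend on $k$. Unless concrete spaces are being discussed, they depend only on $n$, $\alpha$ and $\Omega$. All functions are real-valued.

By a \emph{rearrangement-invariant space} we mean a rearrangement-invariant Banach function space $X$ over $(0,1)$ in the sense of \cite{BS}. We denote its associate space by $X'$ and its fundamental function by $\varphi_X(t)=\|\chi_{(0,t)}\|_X$. The nonincreasing rearrangement of $f$ is $f^*$. If $0<|\Omega|<\infty$, we set $\|u\|_{X(\Omega)}=\|u^*(|\Omega|\,\cdot)\|_X$. The following facts can be found in \cite[Chapters~1--3]{BS}. We have
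\begin{gather}
\|f\|_X=\sup\Big\{\int_0^1|f|g\colon g\ge0,\ \|g\|_{X'}\le1\Big\},\qquad\int_0^1f^*g^*\le\|f\|_X\|g\|_{X'},\label{E:dual}\\
\|1\|_X\|f\|_{L^1}\le\|f\|_X,\qquad\|f^*(\lambda\,\cdot)\|_X\le\lambda^{-1}\|f\|_X\quad\text{for $\lambda\in(0,1)$},\label{E:dil}\\
\int_0^tf^*\le\int_0^tg^*\ \text{ for all $t\in(0,1)$}\quad\Longrightarrow\quad\|f\|_X\le\|g\|_X.\label{E:HLP}
\end{gather}
In particular, replacing a function by its means over pairwise disjoint sets does not increase its norm. A linear operator of norm at most $C$ on both $L^1$ and $L^\infty$ has norm at most $C$ on $X$.

The \emph{Orlicz space} $L^\Phi$ is generated by a convex, left-continuous function $\Phi\colon[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ that is not constant on $(0,\infty)$. We use the Luxemburg norm, so that $\|f\|_{L^\Phi}\le1$ if and only if $\int_0^1\Phi(|f|)\le1$. The space $\exp L^\nu$ corresponds to $\Phi(t)\approx e^{t^\nu}$ near infinity, and its fundamental function is equivalent to $\ell^{-1/\nu}$. The \emph{Lorentz--Zygmund space} $L^{p,q;\beta}$ is given by the functional
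\begin{equation*}
\big\|t^{\frac1p-\frac1q}\ell(t)^\beta f^*(t)\big\|_{L^q(0,1)}.
\end{equation*}
For all the parameters used below, it is equivalent to a rearrangement-invariant norm (see \cite{OP}).

If $A$ is a set of functions and $Y$ is a normed function space, $e_k(A,Y)$ is the infimum of all $\eps>0$ such that $A$ can be covered by $2^{k-1}$ balls of $Y$ of radius $\eps$, with $\inf\emptyset=\infty$. When $A$ is the unit ball of a space $Z$, we write $e_k(Z\hookrightarrow Y)$.

We use the definitions \eqref{E:def} and \eqref{E:D} for any $\alpha\in(0,1)$. Given an admissible family, we abbreviate
\begin{equation*}
h_j=h_j(f)=\int_{a_j}^{b_j}f(t)t^{\alpha-1}\,\d t,
\end{equation*}
and we call $\sum_jN_j\ell(b_j)$ the \emph{cost} of $(N_j)$. Since $1+\mu N\ge\mu(1+N)$ for $\mu\in[0,1]$, multiplying all the $N_j$ by $\frac ik$ shows that
\begin{equation}\label{E:doubling}
\E_k\le\E_i\le(k/i)^\alpha\E_k\quad\text{for $1\le i\le k$}.
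\end{equation}
The single interval $(\frac12,1)$ and a constant function $f$ give
\begin{equation}\label{E:E1}
\|1\|_Y\le8\,\E_1\|1\|_X.
\end{equation}

We shall repeatedly use the \emph{minimax theorem} \cite{Fan}. Let $K\subseteq\R^d$ be compact and convex, let $C$ be a convex subset of a vector space, and let $F\colon K\times C\to\R$ be convex and continuous in the first variable and concave in the second. Then $\min_K\sup_CF=\sup_C\min_KF$.

Set $Q_0=[0,1)^n$. A \emph{dyadic cube} is always a dyadic subcube of $Q_0$. A \emph{tree} is a finite, possibly empty, family $T$ of dyadic cubes that contains all the dyadic ancestors of its members. The maximal dyadic cubes not belonging to $T$ form a partition $\PP(T)$ of $Q_0$ into at most $1+2^n\#T$ cubes. A tree is determined by recording, generation by generation, whether $Q_0$ and the children of its members belong to it. Hence there are at most $2^{1+2^nK}$ trees with at most $K$ members.

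For $\alpha\in(0,1)$, the \emph{fractional maximal operator} is defined as $M_\alpha g(x)=\sup_{R\ni x}|R|^{\alpha-1}\int_R|g|$, where $R$ runs over all cubes in $\rn$ with sides parallel to the axes. For every measurable set $E$,
\begin{equation}\label{E:M}
\int_EM_\alpha g\lesssim|E|^\alpha\|g\|_{L^1},\qquad\|M_\alpha g\|_{L^\infty}\lesssim\sup_{\lambda>0}\lambda|\{|g|>\lambda\}|^\alpha.
\end{equation}
The first estimate follows from $M_\alpha g(x)\lesssim\int|x-y|^{n(\alpha-1)}|g(y)|\,\d y$, and the second from $\int_R|g|\le\int_0^{|R|}g^*$.

The \emph{Sobolev space} $W^mX(\Omega)$ is normed by $\sum_{j=0}^m\||\nabla^ju|\|_{X(\Omega)}$. If $\Omega\subseteq Q_0$ is a Lipschitz domain, there is an extension operator from $W^mX(\Omega)$ to $W^mX(Q_0)$ whose norm is bounded independently of $X$. This is a consequence of Stein's extension theorem, the formula of DeVore and Scherer \cite{DS} for the $K$-functional of $(W^{m,1},W^{m,\infty})$, and \eqref{E:HLP}; see \cite[Theorem~4.1]{CR}.

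The following weighted Poincar\'e inequality goes back, for $m=1$, to \cite{MZ,FPW}. We include a proof because we need the polynomial to be independent of the weight.

\begin{proposition}\label{P:poincare}
Let $1\le m<n$, let $Q$ be an open cube and $u\in W^{m,1}(Q)$. There is a polynomial $\pi$ of degree less than $m$ such that
\begin{equation*}
\int_Q|u-\pi|g\lesssim\int_Q|\nabla^mu|\,M_{m/n}(g\chi_Q)\quad\text{for every measurable $g\ge0$}.
\end{equation*}
\end{proposition}

\begin{proof}
Let first $m=1$, and let $\pi$ be a median of $u$. By the coarea formula, it is enough to show that $\int_Eg\lesssim\int_{Q\cap\partial^*E}M_{1/n}g\,\d\mathcal H^{n-1}$ for sets $E\subseteq Q$ of finite perimeter with $|E|\le\frac12|Q|$. By continuity, almost every point of $E$ is the center of a ball $B$ of radius $r\le\operatorname{diam}Q$ with $|E\cap B|=\frac12|Q\cap B|$. The relative isoperimetric inequality in the convex set $Q\cap B$ gives $\mathcal H^{n-1}(Q\cap B\cap\partial^*E)\gtrsim r^{n-1}$. Since $\int_{5B}g\lesssim r^{n-1}\inf_BM_{1/n}g$, the claim follows from the Vitali covering lemma.

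For general $m$, we choose the coefficients of $\pi$, starting from the highest ones, so that $0$ is a median of every derivative of $u-\pi$ of order less than $m$. The assertion then follows by iterating the first-order inequality, once we know that $M_{1/n}M_{j/n}g\lesssim M_{(j+1)/n}g$ for $1\le j<m$. Let $R$ be a cube containing $x$. By \eqref{E:M},
\begin{equation*}
\int_RM_{j/n}(g\chi_{3R})\lesssim|R|^{\frac jn}\int_{3R}g\lesssim|R|^{1-\frac1n}M_{(j+1)/n}g(x).
\end{equation*}
A cube $R'$ meeting both $R$ and $\rn\setminus3R$ satisfies $|R'|\ge|R|$ and $x\in4R'$. Hence $M_{j/n}(g\chi_{\rn\setminus3R})\lesssim|R|^{-\frac1n}M_{(j+1)/n}g(x)$ on $R$. Together, these estimates give the required inequality.
\end{proof}

Finally, let $0<s<n$, $1<p<\infty$ and $1\le q\le\infty$. The \emph{Triebel--Lizorkin space} $F^s_{p,q}(\Omega)$ consists of the restrictions to $\Omega$ of functions from $F^s_{p,q}(\rn)$, and it carries the quotient norm. Recall that $F^s_{p,2}=H^s_p$ and $F^s_{p,p}=B^s_{p,p}$. We need two facts. By the characterization in terms of oscillations (\cite{Se}, \cite[Theorem~3.5.1]{Tr:II}),
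\begin{equation}\label{E:osc}
\|u\|_{L^p(\rn)}+\Big\|\sup_{0<r<1}r^{-s-n}\inf_{\deg\pi\le s}\int_{B(\cdot,r)}|u-\pi|\Big\|_{L^p(\rn)}\lesssim\|u\|_{F^s_{p,q}(\rn)}.
\end{equation}
Next, let $R$ run over finitely many pairwise disjoint dyadic cubes. Let $\psi_R$ be smooth functions supported in a fixed multiple of $R$ such that $|\nabla^j\psi_R|\lesssim|R|^{(s-j)/n}$ for $0\le j\le n$. By the atomic decomposition theorem (\cite[Theorem~1.19]{Tr:III}), which requires no vanishing moments for our parameters,
\begin{equation}\label{E:atoms}
\Big\|\sum_Rc_R\psi_R\Big\|_{F^s_{p,q}(\rn)}\lesssim\Big\|\sum_Rc_R\chi_R\Big\|_{L^p(\rn)}.
\end{equation}

\section{On reducing entropy numbers to one dimension}\label{sec:red}

Throughout this section, $\alpha\in(0,1)$, and $X$ and $Y$ are arbitrary rearrangement-invariant spaces. We start with a combinatorial proposition, which is the source of the factor $\ell(b_j)$ in \eqref{E:def}.

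\begin{proposition}\label{P:count}
Let $J$ be a finite set of consecutive nonnegative integers. For $i\in J$, let $c_i\ge0$, not all zero, and let $E_i\subseteq Q_0$ satisfy $|E_i|\le2^{-i}$. There is a nonempty family of pairwise disjoint sets $P_r=\{p_r,p_r+1,\dots,q_r\}\subseteq J$ with the following property. If $N_r\ge0$ are arbitrary and
\begin{equation*}
\eps=\max_r\,(1+N_r)^{-\alpha}\sum_{i\in P_r}c_i2^{-i\alpha},
\end{equation*}
then the dyadic cubes $Q$ satisfying
\begin{equation}\label{E:bad}
\sum_{i\in J}c_i|E_i\cap Q|^\alpha>16\eps
\end{equation}
form a tree with at most $6\sum_rN_r(1+p_r)$ members.
\end{proposition}

\begin{proof}
For integers $d\ge0$, set $\tau_d=\sum_{i\in J,\,i\ge d}c_i2^{-i\alpha}$. Let $p_1=q_1$ be the largest $i$ with $c_i>0$. Given $p_r$, let $p_{r+1}$ be the largest $i\in J$ with $\tau_i\ge2\tau_{p_r}$, and set $q_{r+1}=p_r-1$. If there is no such $i$, we stop. The sum $y_r=\sum_{i\in P_r}c_i2^{-i\alpha}$ is at least $\frac12\tau_{p_r}$. If $\tau_d>0$ and $r$ is the last index with $p_r\ge d$, then
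\begin{equation}\label{E:tail}
\tau_d<2\tau_{p_r}\le4y_r\le4\eps(1+N_r)^\alpha.
\end{equation}

Property \eqref{E:bad} passes to ancestors, so it remains to count the cubes having it. There are none if $\tau_0\le8\eps$. Otherwise, set $\kappa=(\tau_0/(8\eps))^{1/\alpha}>1$. There are at most $2\kappa$ dyadic cubes with $\kappa|Q|>1$. For each $d\ge0$, at most one generation of dyadic cubes satisfies $2^{-d-1}<\kappa|Q|\le2^{-d}$. For $Q$ in this generation,
\begin{equation*}
\sum_{i<d}c_i|E_i\cap Q|^\alpha\le\sum_{i<d}c_i2^{-i\alpha}\kappa^{-\alpha}\le8\eps,
\end{equation*}
and so \eqref{E:bad} forces $\sum_{i\ge d}c_i|E_i\cap Q|^\alpha>8\eps$. By Minkowski's inequality, the $\ell^{1/\alpha}$ norm of these last sums, taken over the generation, is at most $\tau_d$. The generation therefore contains at most $(\tau_d/(8\eps))^{1/\alpha}$ cubes satisfying \eqref{E:bad}, and none if $\tau_d\le8\eps$. Altogether, there are at most
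\begin{equation*}
3\sum_{d\colon\tau_d>8\eps}\Big(\frac{\tau_d}{8\eps}\Big)^{1/\alpha}
\end{equation*}
such cubes. If $\tau_d>8\eps$ and $r$ is as in \eqref{E:tail}, then $N_r>1$, and the $d$-th term is at most $1+N_r\le2N_r$. Each $r$ corresponds to at most $1+p_r$ values of $d$.
\end{proof}

We now construct a tree adapted to one fixed element of $Y'$.

\begin{proposition}\label{P:tree}
Let $k\in\N$, and let $f,g\ge0$ satisfy $\|f\|_{X(Q_0)}\le1$ and $\|g\|_{Y'(Q_0)}\le1$. There is a tree $T$ with $\#T\le12k$ such that
\begin{equation}\label{E:tree}
\sum_{Q\in\PP(T)}\int_Qf\,M_\alpha(g\chi_Q)\lesssim\E_k.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $g\neq0$ and $\E_k<\infty$. Choose decreasing sequences of sets $E_i,F_i\subseteq Q_0$, $i\ge0$, with $|E_i|=|F_i|=2^{-i}$, such that $f\le f^*(2^{-i})$ a.e.\ outside $E_i$ and $g\le g^*(2^{-i})$ a.e.\ outside $F_i$. Set $c_0=f^*(\frac12)$ and $c_i=f^*(2^{-i-1})-f^*(2^{-i})$ for $i\ge1$. Then $f\le\sum_ic_i\chi_{E_i}$ a.e. Moreover, $\tilde f=\sum_ic_i\chi_{(0,2^{-i})}$ satisfies $\tilde f(t)\le f^*(\frac t2)$, whence $\|\tilde f\|_X\le2$.

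It suffices to prove \eqref{E:tree} with $f$ replaced by $\sum_{i\le I}c_i\chi_{E_i}$, with a constant independent of $I\in\N$. Indeed, only finitely many trees have at most $12k$ members, so one of them serves infinitely many $I$, and the monotone convergence theorem applies. From now on, $0\le i\le I$.

Fix $i$ and a dyadic cube $Q$. For $\lambda>0$, the set $\{g\chi_{Q\setminus F_i}>\lambda\}$ is essentially contained in $F_j\cap Q$, where $j$ is the least index with $0\le j<i$ and $g^*(2^{-j-1})>\lambda$. If there is no such index, the set is null. We apply the first estimate in \eqref{E:M} to $g\chi_{Q\cap F_i}$ and the second to $g\chi_{Q\setminus F_i}$. It follows that, for any tree $T$, the left-hand side of \eqref{E:tree} is bounded by a multiple of $S_1+S_2$, where
\begin{align*}
S_1&=\sum_{Q\in\PP(T)}\sum_ic_i|E_i\cap Q|^\alpha\int_{F_i\cap Q}g,\\
S_2&=\sum_{Q\in\PP(T)}\sum_{i\ge1}c_i|E_i\cap Q|\max_{j<i}g^*(2^{-j-1})|F_j\cap Q|^\alpha.
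\end{align*}
We shall find trees $T_1$ and $T_2$, each with at most $6k$ members, such that $S_1\lesssim\E_k$ whenever $T\supseteq T_1$, and $S_2\lesssim\E_k$ whenever $T\supseteq T_2$. Then $T=T_1\cup T_2$ has the desired properties.

\emph{The tree $T_1$.} Set $G(t)=\int_0^tg^*$ and $\gamma_l=2^{-l}G(1)$ for $l\ge0$. Split the indices into the blocks
\begin{equation*}
J_l=\{i\colon\gamma_{l+1}<G(2^{-i})\le\gamma_l\},
\end{equation*}
and discard the blocks that contain no $i$ with $c_i>0$. Proposition~\ref{P:count}, applied to $J_l$, provides sets $P_{l,r}=\{p_{l,r},\dots,q_{l,r}\}$. Write $y_{l,r}=\sum_{i\in P_{l,r}}c_i2^{-i\alpha}$. The intervals $(a_{l,r},b_{l,r})=(2^{-q_{l,r}-1},2^{-p_{l,r}})$ form an admissible family, and $\ell(b_{l,r})=1+p_{l,r}$. Since $\tilde f\ge c_i$ on $(2^{-i-1},2^{-i})$, we have $h_{l,r}(\tilde f)\ge\frac12y_{l,r}$. By \eqref{E:def}, there are $N_{l,r}\ge0$ of cost at most $k$ such that
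\begin{equation*}
v=\sum_{l,r}(1+N_{l,r})^{-\alpha}y_{l,r}\,\chi_{(a_{l,r},2a_{l,r})}\quad\text{satisfies}\quad\|v\|_Y\le4\E_k.
\end{equation*}
Set $\eps_l=\max_r(1+N_{l,r})^{-\alpha}y_{l,r}$, and let $T_1$ be the union over $l$ of the trees from Proposition~\ref{P:count}. Then $\#T_1\le6k$. If $T\supseteq T_1$, no cube of $\PP(T)$ belongs to $T_1$, and so
\begin{equation*}
S_1\le\sum_l16\eps_l\sum_{Q\in\PP(T)}\int_{F_{\min J_l}\cap Q}g\le16\sum_l\eps_l\gamma_l.
\end{equation*}
For $l\ge1$, define $t_l$ by $G(t_l)=\gamma_l$. The function $v$ equals $\eps_l$ on an interval of length $2^{-q-1}$ with $q\in J_l$. As $G$ is concave, $G(2^{-q-1})\ge\frac12G(2^{-q})>\gamma_{l+2}$. Hence $v^*\ge\eps_l$ on $(0,t_{l+2})$, and \eqref{E:dual} yields
\begin{equation*}
\frac18\sum_l\eps_l\gamma_l\le\sum_l\int_{t_{l+3}}^{t_{l+2}}v^*g^*\le4\E_k.
\end{equation*}
Thus $S_1\lesssim\E_k$.

\emph{The tree $T_2$.} Let $K$ be the set of all $(N_j)_{0\le j<I}$ with $N_j\ge0$ and $\sum_jN_j(1+j)\le k$. Given $(N_j)\in K$, we apply Proposition~\ref{P:count} to each single set $F_j$, with $J=\{j\}$. The union $T_2$ of the resulting trees has at most $6k$ members, and $|F_j\cap Q|^\alpha\le16(1+N_j)^{-\alpha}2^{-j\alpha}$ for all $j$ and all $Q\notin T_2$. Set $\beta_j=2^{-j\alpha}g^*(2^{-j-1})$. For $T\supseteq T_2$,
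\begin{equation*}
S_2\le16\sum_{i\ge1}c_i2^{-i}\max_{j<i}\frac{\beta_j}{(1+N_j)^\alpha}=16\max_\theta\sum_j\frac{\mu_j\beta_j}{(1+N_j)^\alpha},\qquad\mu_j=\sum_{i>j}\theta_{ij}c_i2^{-i},
\end{equation*}
where $\theta$ runs over all arrays $\theta_{ij}\ge0$ with $\sum_{j<i}\theta_{ij}=1$ for each $i\ge1$. By the minimax theorem, it is enough to find, for each fixed $\theta$, a point of $K$ at which the last sum over $j$ is at most $8\E_k$. Consider the function
\begin{equation*}
\phi=\sum_j2^{j+1}\mu_j\chi_{(2^{-j-1},2^{-j})}=\sum_{i\ge1}c_i\sum_{j<i}\theta_{ij}2^{j+1-i}\chi_{(2^{-j-1},2^{-j})}.
\end{equation*}
The inner sum on the right has values in $[0,1]$ and integral $2^{-i}$. Hence
\begin{equation*}
\int_0^t\phi^*\le\sum_ic_i\min\{t,2^{-i}\}\le\int_0^t\tilde f,
\end{equation*}
and $\|\phi\|_X\le2$ by \eqref{E:HLP}. For the admissible family $(a_j,b_j)=(2^{-j-1},2^{-j})$, we have $\ell(b_j)=1+j$ and $h_j(\phi)\ge2^{j(1-\alpha)}\mu_j$. Consequently,
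\begin{equation*}
\sum_j\frac{\mu_j\beta_j}{(1+N_j)^\alpha}\le2\sum_j\frac{h_j(\phi)}{(1+N_j)^\alpha}\int_{a_j}^{2a_j}g^*\Big(\frac t2\Big)\,\d t\le4\Big\|\sum_j\frac{h_j(\phi)}{(1+N_j)^\alpha}\chi_{(a_j,2a_j)}\Big\|_Y.
\end{equation*}
By \eqref{E:def}, the minimum of the right-hand side over $K$ is at most $8\E_k$.
\end{proof}

The upper estimate uses only one property of Sobolev functions. Let $\V_X$ be the set of all $u$ with $\|u\|_{X(Q_0)}\le1$ for which there are a function $f\ge0$ with $\|f\|_{X(Q_0)}\le1$ and polynomials $\pi_Q$ of degree less than $n$ such that
\begin{equation}\label{E:local}
\int_Q|u-\pi_Q|g\le\int_Qf\,M_\alpha(g\chi_Q)\quad\text{for all dyadic cubes $Q$ and all measurable $g\ge0$}.
\end{equation}

\begin{proposition}\label{P:upper}
We have $e_k(\V_X,Y(Q_0))\lesssim\E_k$ for every $k\in\N$.
\end{proposition}

\begin{proof}
By \eqref{E:doubling}, we may assume that all the numbers $\E_k$ are finite. All norms in this proof are taken over $Q_0$. For a tree $T$, let $\Sigma(T)$ be the space of functions that coincide with a polynomial of degree less than $n$ on each cube of $\PP(T)$. We claim that, for every $u\in\V_X$ and $k\in\N$, there are a tree $T^*$ and a function $v\in\Sigma(T^*)$ such that
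\begin{equation}\label{E:approx}
\#T^*\le24k\quad\text{and}\quad\|u-v\|_Y\lesssim\E_k.
\end{equation}

Let $T$ run over the finitely many trees with at most $12k$ members, and set $u_T=\sum_{Q\in\PP(T)}\pi_Q\chi_Q$. By \eqref{E:local} and Proposition~\ref{P:tree},
\begin{equation*}
\min_T\int_{Q_0}|u-u_T|g\lesssim\E_k\quad\text{whenever $g\ge0$ and $\|g\|_{Y'}\le1$}.
\end{equation*}
Since the functions $u_T$ are bounded, all these integrals are finite. The minimax theorem and \eqref{E:dual} provide numbers $\lambda_T\ge0$ with $\sum_T\lambda_T=1$ such that
\begin{equation*}
\Big\|\sum_T\lambda_T|u-u_T|\Big\|_Y\lesssim\E_k.
\end{equation*}
Let $T^*$ consist of the dyadic cubes $Q$ with $\sum_{T\ni Q}\lambda_T\ge\frac12$. It is a tree, and $\#T^*\le2\sum_T\lambda_T\#T\le24k$. If $Q\in\PP(T^*)$, then $\sum_{T\not\ni Q}\lambda_T>\frac12$. Moreover, if $Q\notin T$, then $Q$ lies in one cube of $\PP(T)$, so that $u_T$ is a polynomial on $Q$. Define
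\begin{equation*}
v=\frac{\sum_{T\not\ni Q}\lambda_Tu_T}{\sum_{T\not\ni Q}\lambda_T}\quad\text{on each $Q\in\PP(T^*)$}.
\end{equation*}
Then $v\in\Sigma(T^*)$ and $|u-v|\le2\sum_T\lambda_T|u-u_T|$, which proves \eqref{E:approx}.

Let $v_i$ be the function from \eqref{E:approx} for $k=2^i$, $i\ge0$, and set $v_{-1}=0$. The cubes in the partition for $v_0$ have sides at least $2^{-24}$, whence $\|v_0\|_{L^\infty}\lesssim\|v_0\|_{L^1}$. By \eqref{E:dil} and \eqref{E:E1},
\begin{equation*}
\|v_0\|_Y\lesssim\|1\|_Y\big(\|u\|_{L^1}+\|u-v_0\|_{L^1}\big)\le\frac{\|1\|_Y}{\|1\|_X}+\|u-v_0\|_Y\lesssim\E_1.
\end{equation*}
In particular, $e_1(\V_X,Y)\lesssim\E_1$.

Fix integers $0\le i\le L$. By \eqref{E:doubling}, $\|v_i-v_{i-1}\|_Y\lesssim2^{L-i}\E_{2^L}$. Furthermore, $v_i-v_{i-1}$ belongs to one of at most $2^{C2^i}$ subspaces of dimension at most $C2^i$, and the list of these subspaces is independent of $u$. A ball of radius $R$ in a $d$-dimensional normed space has an $\eps$-net with at most $(1+2R/\eps)^d$ points. Hence $v_i-v_{i-1}$ lies within $2^{i-L}\E_{2^L}$ of a fixed set with at most $2^{C'2^i(L-i+1)}$ points. Since
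\begin{equation*}
u=(u-v_L)+\sum_{i=0}^L(v_i-v_{i-1})\qquad\text{and}\qquad\sum_{i=0}^L2^i(L-i+1)\le2^{L+2},
\end{equation*}
the sums of points from these sets show that $e_k(\V_X,Y)\lesssim\E_{2^L}$ whenever $k\ge C''2^L$. Together with \eqref{E:doubling} and the estimate of $e_1$, this completes the proof.
\end{proof}

We turn to the lower estimate. Fix a smooth function $\eta\colon\R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and vanishes on $[\frac34,\infty)$. For a ball $B=B(x_0,r)$, set
\begin{equation*}
\eta_B(x)=\eta\big(|x-x_0|^n/r^n\big),\qquad A_B=\{x\colon\tfrac12r^n<|x-x_0|^n<r^n\}.
\end{equation*}
Given a nonempty bounded open set $\Omega$, let $\U_X$ be the set of all finite sums $\sum_Bc_B|B|^\alpha\eta_B$ such that the balls $B$ lie in $\Omega$, the annuli $A_B$ are pairwise disjoint, $c_B\ge0$, and $\|\sum_Bc_B\chi_{A_B}\|_{X(\Omega)}\le1$.

\begin{proposition}\label{P:lower}
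We have $e_k(\U_X,Y(\Omega))\gtrsim\E_k$ for every $k\in\N$.
\end{proposition}

\begin{proof}
Fix an admissible family and a function $f\ge0$ with $\|f\|_X\le1$. Let $V$ be the corresponding minimum in the definition of $\E_{16k}$. By \eqref{E:doubling}, it is enough to prove that $e_k(\U_X,Y(\Omega))\gtrsim V$, and we may assume that $V>0$. Write $L_j=\ell(b_j)$. By \eqref{E:dual} and the minimax theorem, there is $g\ge0$ with $\|g\|_{Y'}\le1$ such that the numbers $w_j=h_j\int_{a_j}^{2a_j}g$ satisfy
\begin{equation}\label{E:w}
\sum_j(1+N_j)^{-\alpha}w_j\ge\frac V2\quad\text{whenever $N_j\ge0$ and }\sum_jN_jL_j\le16k.
\end{equation}
We discard the indices with $w_j=0$.

We first decide how many spikes each interval will produce. For $\lambda>0$, set
\begin{equation*}
y_j=\max\Big\{1,\Big(\frac{w_j}{\lambda L_j}\Big)^{\frac1{1+\alpha}}\Big\},\qquad W=\sum_jy_j^{-\alpha}w_j.
\end{equation*}
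The ratio $W/\lambda$ is continuous in $\lambda$, and it tends to $\infty$ as $\lambda\to0^+$ and to $0$ as $\lambda\to\infty$. Fix $\lambda$ so that $W=16k\lambda$. If $y_j>1$, then $y_jL_j=y_j^{-\alpha}w_j/\lambda$. We may thus take $N_j=y_j-1$ in \eqref{E:w}, which gives $W\ge\frac V2$. Set $K_j=\lceil y_j\rceil$, $x_j=K_j^{-1-\alpha}w_j$ and $S=\sum_jK_jx_j$. Then
\begin{equation}\label{E:S}
x_j\le\lambda L_j,\qquad S\ge\frac W2=8k\lambda,\qquad S\ge\frac V4.
\end{equation}

Next, we prepare $Z_j=\lceil16\cdot2^{L_j/2}\rceil$ possible positions for each spike. The numbers $b_j$, arranged decreasingly, at least halve at every step, and so $\sum_jZ_jb_j\lesssim\sum_j\sqrt{b_j}<4$. For a sufficiently small $\kappa\in(0,1)$, depending only on $\Omega$, there are pairwise disjoint balls
\begin{equation*}
B_{j,i,z}\subseteq\Omega,\qquad|B_{j,i,z}|=\kappa|\Omega|b_j/K_j,\qquad1\le i\le K_j,\quad1\le z\le Z_j.
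\end{equation*}
Indeed, each ball fits into a cube of comparable volume whose side is a power of $2$. Such cubes can be placed, the largest first, into a fixed cube of the same kind in $\Omega$, as long as their total volume does not exceed its volume.

For each $j$, choose points $b_j=t_0>t_1>\dots>t_R=a_j$ with $2\le t_r/t_{r+1}\le4$, and let $f_r$ be the mean of $f$ over $(t_{r+1},t_r)$. Let $B^r$ be the ball concentric with $B_{j,i,z}$ of measure $\kappa|\Omega|t_r/K_j$, and call $B^R$ the \emph{core} of $B_{j,i,z}$. The function
\begin{equation*}
u_{j,i,z}=\sum_{r<R}f_r|B^r|^\alpha\eta_{B^r}
\end{equation*}
is supported in $B_{j,i,z}$. Since $h_j\le4\sum_{r<R}f_rt_r^\alpha$, we have $u_{j,i,z}\gtrsim K_j^{-\alpha}h_j$ on the core. For each choice $\zeta=(\zeta_{j,i})$ of positions $\zeta_{j,i}\in\{1,\dots,Z_j\}$, set $u_\zeta=\sum_{j,i}u_{j,i,\zeta_{j,i}}$. The annuli occurring in $u_\zeta$ are pairwise disjoint. Those corresponding to given $j$ and $r$ have total measure $\frac12\kappa|\Omega|t_r\le|\Omega|(t_r-t_{r+1})$. As averaging does not increase the norm of $f$, it follows that $u_\zeta\in\U_X$.

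Let $g_\zeta$ equal the mean of $g$ over $(a_j,2a_j)$ on the core of each $B_{j,i,\zeta_{j,i}}$, and let it vanish elsewhere. For the same reason, $\|g_\zeta\|_{Y'(\Omega)}\le1$. If $\zeta'_{j,i}\neq\zeta_{j,i}$, then $u_{\zeta'}$ vanishes on $B_{j,i,\zeta_{j,i}}$. Therefore,
\begin{equation}\label{E:sep}
\|u_\zeta-u_{\zeta'}\|_{Y(\Omega)}\ge\frac1{|\Omega|}\int_\Omega|u_\zeta-u_{\zeta'}|g_\zeta\ge c\big(S-A(\zeta,\zeta')\big),\qquad A(\zeta,\zeta')=\sum_{(j,i)\colon\zeta_{j,i}=\zeta'_{j,i}}x_j,
\end{equation}
where $c>0$ depends only on $\alpha$ and $\Omega$.

Finally, fix $\zeta'$ and choose the $\zeta_{j,i}$ independently and uniformly at random. By convexity, $2^{y/2}-1\le y2^{L_j/2}$ for $0\le y\le L_j$. In view of \eqref{E:S}, the expectation of $2^{A(\zeta,\zeta')/(2\lambda)}$ is
\begin{equation*}
\prod_{j,i}\Big(1+\frac{2^{x_j/(2\lambda)}-1}{Z_j}\Big)\le\prod_{j,i}\Big(1+\frac{x_j}{16\lambda}\Big)\le2^{S/(8\lambda)}.
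\end{equation*}
By Markov's inequality, $A(\zeta,\zeta')\ge\frac S2$ has probability at most $2^{-S/(8\lambda)}\le2^{-k}$. It now follows from \eqref{E:sep} that any ball of $Y(\Omega)$ of radius less than $\frac{cS}4$ contains $u_\zeta$ with probability at most $2^{-k}$. Hence $2^{k-1}$ such balls cannot cover $\U_X$, and $e_k(\U_X,Y(\Omega))\ge\frac{cV}{16}$.
\end{proof}

We can now answer Question~\ref{q:1}.

\begin{theorem}\label{T:main}
Let $\Omega\subseteq\rn$ be a bounded Lipschitz domain, $m\in\N$, $m<n$ and $\alpha=\frac mn$. There is a constant $C$, depending only on $m$ and $\Omega$, such that
\begin{equation*}
C^{-1}\E_k\le e_k\big(W^mX(\Omega)\hookrightarrow Y(\Omega)\big)\le C\E_k
\end{equation*}
for all rearrangement-invariant spaces $X$ and $Y$ and every $k\in\N$, where $\E_k$ is defined by \eqref{E:def}.
\end{theorem}

\begin{proof}
After a translation and a dilation, we may assume that $\Omega\subseteq Q_0$. Extend a function from the unit ball of $W^mX(\Omega)$ to $Q_0$. By Proposition~\ref{P:poincare}, the extension belongs to a fixed multiple of $\V_X$. By \eqref{E:dil}, the restriction operator from $Y(Q_0)$ to $Y(\Omega)$ has norm at most $|\Omega|^{-1}$. The upper estimate thus follows from Proposition~\ref{P:upper}.

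If $u=\sum_Bc_B|B|^\alpha\eta_B\in\U_X$, then $u$ is smooth, compactly supported in $\Omega$, and $|\nabla^mu|\lesssim\sum_Bc_B\chi_{A_B}$. Each derivative of lower order is obtained from a derivative of order $m$ by repeated integration in the first variable. This operation is bounded on $L^1(\Omega)$ and on $L^\infty(\Omega)$, hence uniformly on all $X(\Omega)$. Thus $\|u\|_{W^mX(\Omega)}\lesssim1$, and the lower estimate follows from Proposition~\ref{P:lower}.
\end{proof}

\begin{remark}
The theorem does not presuppose that the embedding holds. It holds if and only if $\E_1<\infty$, and it is compact if and only if $\E_k\to0$. More precisely, its ball measure of noncompactness, $\lim_{k\to\infty}e_k$, is equivalent to $\lim_{k\to\infty}\E_k$.
\end{remark}

The same two propositions apply to fractional smoothness.

\begin{theorem}\label{T:frac}
Let $\Omega\subseteq\rn$ be a nonempty bounded open set, $0<s<n$, $1<p<\infty$ and $1\le q\le\infty$. Let $\E_k$ be defined by \eqref{E:def} with $\alpha=\frac sn$ and $X=L^p$. For every rearrangement-invariant space $Y$ and every $k\in\N$,
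\begin{equation*}
e_k\big(F^s_{p,q}(\Omega)\hookrightarrow Y(\Omega)\big)\approx\E_k,
\end{equation*}
with constants independent of $Y$ and $k$.
\end{theorem}

\begin{proof}
Assume again that $\Omega\subseteq Q_0$. Each annulus $A_B$ contains a dyadic cube of comparable volume, and so $\U_{L^p}$ is bounded in $F^s_{p,q}(\Omega)$ by \eqref{E:atoms}. Proposition~\ref{P:lower} gives the lower estimate.

Let $\|u\|_{F^s_{p,q}(\rn)}\le1$. For a dyadic cube $R$, let $\pi_R$ be a best approximation of $u$ in $L^1(R)$ by polynomials of degree at most $s$. Set $f(x)=\sup_{R\ni x}|R|^{-1-\alpha}\int_R|u-\pi_R|$, the supremum being over dyadic cubes. By \eqref{E:osc}, $\|u\|_{L^p(Q_0)}+\|f\|_{L^p(Q_0)}\lesssim1$. All norms on polynomials of bounded degree are equivalent. Hence $|\pi_{R'}-\pi_R|\lesssim|R|^\alpha\inf_Rf$ on each child $R'$ of $R$, and $\pi_R(x)\to u(x)$ as $R$ shrinks to a Lebesgue point $x$ of $u$. Summing along the chain of dyadic cubes containing a point, we obtain, for every dyadic cube $Q$ and $g\ge0$,
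\begin{equation*}
\int_Q|u-\pi_Q|g\lesssim\sum_{R\subseteq Q}|R|^\alpha\inf_Rf\int_Rg=\int_0^\infty\sum_{R\subseteq Q\cap\{f>t\}}|R|^\alpha\int_Rg\ \d t.
\end{equation*}
Fix $t$, and let $R$ be a maximal cube in the last sum. The dyadic subcubes of $R$ together contribute at most a multiple of $|R|^\alpha\int_Rg\le\int_RM_\alpha(g\chi_Q)$. The maximal cubes are disjoint, and so integration in $t$ gives \eqref{E:local} up to a constant. Hence $u$ belongs to a fixed multiple of $\V_{L^p}$, and Proposition~\ref{P:upper} gives the upper estimate.
\end{proof}

\section{On entropy numbers and fundamental functions}\label{sec:fund}

If we restrict \eqref{E:def} to families consisting of one interval and use \eqref{E:dual}, we obtain the quantity
\begin{equation}\label{E:Dk}
\D_k=\sup_{0<b\le1}\Big(1+\frac k{\ell(b)}\Big)^{-\alpha}\D(b)\approx\max_{1\le j\le k}\Big(\frac jk\Big)^\alpha\D(2^{1-j}).
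\end{equation}
The equivalence holds because $\D$ is nondecreasing and $\ell(2^{1-j})=j$. Thus $\D_k\le\E_k$ for all $X$ and $Y$. For Orlicz spaces, this inequality can be reversed.

\begin{theorem}\label{T:orlicz}
Let $\alpha\in(0,1)$, and let $X=L^\Phi$ and $Y=L^\Psi$ be arbitrary Orlicz spaces. Then $\D_k\le\E_k\le50\D_k$ for every $k\in\N$. Consequently, under the assumptions of Theorem~\ref{T:main}, formula \eqref{E:orlicz} holds with constants independent of $\Phi$ and $\Psi$.
\end{theorem}

\begin{proof}
Assume that $\D_k<\infty$. Fix an admissible family and $f\ge0$ with $\int_0^1\Phi(f)\le1$. Set
\begin{equation*}
\mu_j=\max\Big\{\sqrt{b_j},\int_{a_j}^{b_j}\Phi(f)\Big\},\qquad N_j=\frac{\mu_jk}{5\ell(b_j)}.
\end{equation*}
Then $\mu_j\le1$ and $\sum_j\mu_j\le5$, so that $(N_j)$ has cost at most $k$. We have $b_j/\mu_j\le\sqrt{b_j}\le1$, and hence $\ell(b_j/\mu_j)\ge\frac12\ell(b_j)$. The function $f_j(t)=f(\mu_jt)\chi_{(a_j/\mu_j,b_j/\mu_j)}(t)$ satisfies $\int_0^1\Phi(f_j)\le1$. By H\"older's inequality and \eqref{E:Dk},
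\begin{equation*}
h_j\,\varphi_Y\Big(\frac{a_j}{\mu_j}\Big)=\mu_j^\alpha\varphi_Y\Big(\frac{a_j}{\mu_j}\Big)\int_0^1f_j(t)t^{\alpha-1}\,\d t\le\mu_j^\alpha\Big(1+\frac{2k}{\ell(b_j)}\Big)^\alpha\D_k\le10(1+N_j)^\alpha\D_k.
\end{equation*}
Since $t\,\Psi(1/\varphi_Y(t))\le1$ for every $t\in(0,1)$, we arrive at
\begin{equation*}
\sum_ja_j\Psi\Big(\frac{h_j}{10(1+N_j)^\alpha\D_k}\Big)\le\sum_j\mu_j\le5.
\end{equation*}
By the convexity of $\Psi$, the norm in \eqref{E:def} is at most $50\D_k$.
\end{proof}

In particular, an Orlicz--Sobolev embedding has the Birman--Solomyak rate $k^{-m/n}$ if and only if $\ell^{m/n}\D$ is bounded. We are now ready for Question~\ref{q:3}.

\begin{theorem}\label{T:triebel}
Let $\Omega\subseteq\rn$ be a nonempty bounded open set, $1<p<\infty$, $1\le q\le\infty$ and $0<\nu<p'$. Then
\begin{equation*}
e_k\big(F^{n/p}_{p,q}(\Omega)\hookrightarrow\exp L^\nu(\Omega)\big)\approx\begin{cases}k^{-\frac1p}&\text{if $0<\nu\le1$},\\ k^{-\frac1\nu+\frac1{p'}}&\text{if $1\le\nu<p'$}.\end{cases}
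\end{equation*}
In particular, \eqref{E:triebel} holds for both $H^{n/p}_p(\Omega)$ and $B^{n/p}_{p,p}(\Omega)$.
\end{theorem}

\begin{proof}
Here $\alpha=\frac1p$ and $X=L^p$, and so
\begin{equation*}
\D(b)\approx\sup_{0<a\le b/2}\ell(a)^{-\frac1\nu}\big(\ell(a)-\ell(b)\big)^{\frac1{p'}}\approx\ell(b)^{\frac1{p'}-\frac1\nu}.
\end{equation*}
The lower bound in the last equivalence comes from $a=\frac12b^2$, for which $\ell(a)=2\ell(b)$. It remains to combine \eqref{E:Dk} with Theorems~\ref{T:frac} and~\ref{T:orlicz}.
\end{proof}

Our last application concerns Lorentz--Zygmund spaces, for which families of many intervals are needed in \eqref{E:def}.

\begin{theorem}\label{T:LZ}
Let $\Omega\subseteq\rn$ be a bounded Lipschitz domain, $m\in\N$, $m<n$ and $\alpha=\frac mn$. Let $q,r\in[1,\infty]$, $\beta,\gamma\in\R$ and $\delta=\frac1q-\frac1r$. Consider either of the following situations.
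\begin{enumerate}[\upshape(i)]
\item We have $1<p<\frac nm$, or $p=q=1$ and $\beta\ge0$. Set $p^*=\frac{np}{n-mp}$, $Y=L^{p^*,r;\gamma}$, $\sigma=\beta-\gamma$ and $\rho=\min\{\sigma,\frac{\sigma+\delta}2\}$.
\item We have $p=\frac nm$, and either $\gamma+\frac1r<0$, or $r=\infty$ and $\gamma=0$. Set $Y=L^{\infty,r;\gamma}$ and $\rho=\sigma=\beta-\gamma-1+\delta$.
\end{enumerate}
If $\rho>0$, then
\begin{equation*}
e_k\big(W^mL^{p,q;\beta}(\Omega)\hookrightarrow Y(\Omega)\big)\approx\begin{cases}k^{-\min\{\rho,\alpha\}}&\text{if $\rho\neq\alpha$},\\ k^{-\alpha}(\log2k)^{(\alpha-\delta)_+}&\text{if $\rho=\alpha$}.\end{cases}
\end{equation*}
\end{theorem}

\begin{proof}
Set $X=L^{p,q;\beta}$. Let $\Gamma=\N$ in case (i) and $\Gamma=\{1,2,4,8,\dots\}$ in case (ii). We first show that
\begin{equation}\label{E:seq}
\E_k\approx\sup_{\|\xi\|_q\le1}\ \min_{\sum_{i\in\Gamma}iN_i\le k}\big\|\big(i^{-\sigma}(1+N_i)^{-\alpha}\xi_i\big)_{i\in\Gamma}\big\|_r,
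\end{equation}
where all sequences are nonnegative and finitely supported, and $\|\cdot\|_q$ is the usual sequence norm.

Let $I_i=(2^{-i},2^{1-i}]$, $i\in\N$. If $v=\sum_i\lambda_i\chi_{I_i}$ with $\lambda_i\ge0$, then $v^*\ge\lambda_i$ on $(0,2^{-i})$ and $v^*\le\max_{i'\le i}\lambda_{i'}$ on $I_i$. Since the weights $2^{-i/p}i^\beta$ decay geometrically, it follows that
\begin{equation}\label{E:discrete}
\Big\|\sum_i\lambda_i\chi_{I_i}\Big\|_{L^{p,q;\beta}}\approx\big\|(2^{-i/p}i^\beta\lambda_i)_i\big\|_q.
\end{equation}
The analogous formula holds for $L^{p^*,r;\gamma}$. In particular, the means $f_i$ of a function $f\ge0$ over $I_i$ satisfy $\|(2^{-i/p}i^\beta f_i)_i\|_q\lesssim\|f\|_X$.

In case (i), the inequality $\gtrsim$ in \eqref{E:seq} follows from \eqref{E:discrete}, applied to the intervals $I_i$ and to functions constant on them. Conversely, take any admissible family and define $i_j$ by $2^{-i_j}\le a_j<2^{1-i_j}$. These integers are distinct, $\ell(b_j)\le i_j$, and $h_j\lesssim\sum_{i\le i_j}2^{-i\alpha}f_i$. Set $\xi_{i_j}=2^{-i_j/p^*}i_j^\beta h_j$, and $\xi_i=0$ for the other $i$. As $\alpha=\frac1p-\frac1{p^*}$, Young's convolution inequality gives $\|\xi\|_q\lesssim\|f\|_X$. By \eqref{E:dil} and \eqref{E:discrete}, the norm in \eqref{E:def} is equivalent to $\|(i_j^{-\sigma}(1+N_j)^{-\alpha}\xi_{i_j})_j\|_r$. This proves \eqref{E:seq}.

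In case (ii), set $\kappa=-\gamma-\frac1r\ge0$, so that $\varphi_Y\approx\ell^{-\kappa}$ and $\sigma-\kappa=\beta-1+\frac1q$. For $i\in\Gamma$, set
\begin{equation*}
\Delta_i=\{t\colon i\le\ell(t)<2i\}=I_i\cup\dots\cup I_{2i-1},\qquad\xi_i=i^{\sigma-\kappa}\int_{\Delta_i}f(t)t^{\alpha-1}\,\d t.
\end{equation*}
By \eqref{E:discrete} and H\"older's inequality, $\|\xi\|_q\lesssim\|f\|_X$. The two sides are equivalent if $t^\alpha f(t)$ is constant on each $\Delta_i$. For the family of the intervals $\Delta_i$, with left endpoints $a_i$, the rearrangement of $v=\sum_i\lambda_i\chi_{(a_i,2a_i)}$ is at least $\lambda_i$ a.e.\ on $\Delta_{2i}$. Hence $\|v\|_Y\gtrsim\|(i^{-\kappa}\lambda_i)_i\|_r$, which gives $\gtrsim$ in \eqref{E:seq}.

Now take any admissible family. Set $z_j=\ell(a_j)^{-\kappa}h_j$ and $Z_i=\sum_{j\colon b_j\in\Delta_i}z_j$. Then $Z_i\le\sum_{i'\in\Gamma,\,i'\ge i}(i')^{-\sigma}\xi_{i'}$. Since $\sigma>0$, we have $\|(i^\sigma Z_i)_i\|_q\lesssim\|f\|_X$. A function $v=\sum_j\lambda_j\chi_{(a_j,2a_j)}$ with $\lambda_j\ge0$ is dominated by the nonincreasing function $\max_j\lambda_j\chi_{(0,2a_j)}$. Among the indices $j$ with $b_j\in\Delta_i$, all but at most one also have $a_j\in\Delta_i$. Therefore,
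\begin{equation*}
\|v\|_Y\lesssim\Big\|\Big(\max_{j\colon b_j\in\Delta_i}\ell(a_j)^{-\kappa}\lambda_j\Big)_{i\in\Gamma}\Big\|_r.
\end{equation*}
Given $(N_i)_{i\in\Gamma}$ with $\sum_iiN_i\le k$, assign to each interval with $b_j\in\Delta_i$ the number $N'_j=N_iz_j/(2Z_i)$, interpreted as $0$ if $z_j=0$. These numbers have cost at most $k$, and $(1+N'_j)^{-\alpha}z_j\le2(1+N_i)^{-\alpha}Z_i$. This gives $\lesssim$ in \eqref{E:seq}.

It remains to evaluate the right-hand side of \eqref{E:seq}. Set $\vartheta=1$ in case (i) and $\vartheta=0$ in case (ii). The block $\Gamma_l=\Gamma\cap[2^l,2^{l+1})$, $l\ge0$, has $2^{\vartheta l}$ elements. The function $\omega(x)=x+\vartheta(x-\delta)_+$ is strictly increasing, and $\omega(\rho)=\sigma$. Denote by $\zeta_l$ the $q$-norm of $\xi$ on $\Gamma_l$, and by $R_l$ the $r$-norm of $i^{-\sigma}(1+N_i)^{-\alpha}\xi_i$ on $\Gamma_l$. The norm in \eqref{E:seq} is then $\|(R_l)_l\|_r$. Fix an integer $l_0\ge0$ with $2^{(1+\vartheta)l_0}\approx k$.

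For the upper estimates, we use the following observation. If $x\ge0$ and $y$ is a vector with $M$ positive coordinates, there are $\mu_i>0$ with $\sum_i\mu_i=1$ such that
\begin{equation}\label{E:share}
\|(\mu_i^{-x}y_i)_i\|_r=\|y\|_\tau\le M^{(x-\delta)_+}\|y\|_q,\qquad\text{where }\frac1\tau=x+\frac1r.
\end{equation}
Indeed, we take $\mu_i$ proportional to $y_i^\tau$ if $x>0$, and arbitrary if $x=0$. Suppose that the block $\Gamma_l$ may use the cost $k_l$, and let $x\in[0,\alpha]$. Applying \eqref{E:share} to the nonzero coordinates of $\xi$ in $\Gamma_l$ and taking $N_i=2^{-l-1}k_l\mu_i$, we achieve
\begin{equation}\label{E:block}
R_l\lesssim k_l^{-x}\,2^{l(\omega(x)-\sigma)}\zeta_l.
\end{equation}
For $x=0$, this holds at no cost. We distinguish three cases.
\begin{itemize}
\item Let $\rho>\alpha$. We take $x=\alpha$ and $k_l=\frac12k(l+1)^{-2}$. Since $\omega(\alpha)<\sigma$, we get $\sum_lR_l\lesssim k^{-\alpha}$.
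\item Let $\rho=\alpha$, or let $\rho<\alpha$ and $\rho\le\delta$. Since $\omega(0)<\sigma$, there is an integer $\Lambda\approx\log2k$ such that \eqref{E:block} with $x=0$ gives $\sum_{l\ge\Lambda}R_l\lesssim k^{-\alpha}$. For $l<\Lambda$, we take $x=\rho$ and $k_l=k\mu_l$, where the $\mu_l$ come from \eqref{E:share} applied to the nonzero $\zeta_l$. This gives $\|(R_l)_l\|_r\lesssim k^{-\rho}\Lambda^{(\rho-\delta)_+}$.
\item Let $\delta<\rho<\alpha$. Fix $\eps>0$ with $\max\{0,\delta\}<\rho-\eps$ and $\rho+\eps<\alpha$. We take $k_l=\frac14k(1+|l-l_0|)^{-2}$, with $x=\rho+\eps$ for $l\le l_0$ and $x=\rho-\eps$ for $l>l_0$. Since $\omega(\rho\pm\eps)-\sigma=\pm(1+\vartheta)\eps$, we get $R_l\lesssim k^{-\rho}(1+|l-l_0|)^22^{-\eps|l-l_0|}$. Hence $\sum_lR_l\lesssim k^{-\rho}$.
\end{itemize}

As for the lower estimates, sequences supported at $i=1$ and at a single $i\approx k$ give $\E_k\gtrsim k^{-\alpha}$ and $\E_k\gtrsim k^{-\sigma}$, respectively. Next, let $\xi$ be constant on $\Gamma_l$. If this block uses a cost of at most $k_l$, then $N_i\le2k_l2^{-(1+\vartheta)l}$ for at least half of its elements. Thus
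\begin{equation}\label{E:blocklow}
R_l\gtrsim2^{-l(\sigma+\vartheta\delta)}\big(1+k_l2^{-(1+\vartheta)l}\big)^{-\alpha}\zeta_l.
\end{equation}
Taking $l=l_0$ and $\zeta_l=1$, we get $\E_k\gtrsim k^{-(\sigma+\vartheta\delta)/(1+\vartheta)}$. The three bounds together show that $\E_k\gtrsim k^{-\min\{\rho,\alpha\}}$.

Finally, let $\rho=\alpha>\delta$, in which case $\sigma+\vartheta\delta=(1+\vartheta)\alpha$. Let $\Lambda$ be the largest integer with $\Lambda4^{\Lambda-1}\le k$, so that $\Lambda\approx\log2k$. Take $\xi$ constant on each block, with $\zeta_l=\Lambda^{-1/q}$ for $l<\Lambda$ and $\zeta_l=0$ otherwise. At least half of the first $\Lambda$ blocks use a cost of at most $2k/\Lambda$ each. For these, \eqref{E:blocklow} yields $R_l\gtrsim\Lambda^{-1/q}(k/\Lambda)^{-\alpha}$. Hence $\E_k\gtrsim k^{-\alpha}\Lambda^{\alpha-\delta}$. The assertion now follows from Theorem~\ref{T:main}.
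\end{proof}

\begin{remark}\label{R:last}
Let $1<p<\frac nm$, $0<\sigma\le\frac mn$ and $p\le r\le p^*$, and consider the embeddings
\begin{equation*}
W^{m,p}(\Omega)\hookrightarrow L^{p^*,r;-\sigma}(\Omega).
\end{equation*}
For $r=p^*$, we have $\delta=\frac mn$, and Theorem~\ref{T:LZ} gives $e_k\approx k^{-\sigma}$. This shows that \eqref{E:EN} holds for $\sigma=\frac mn$ as well. For $r=p$, it gives $e_k\approx k^{-\sigma/2}$, and every exponent between $\frac\sigma2$ and $\sigma$ occurs for some $r$. All of these embeddings are compact, their targets have equivalent fundamental functions, and $\D\approx\ell^{-\sigma}$ for each of them. Thus, outside the class of Orlicz spaces, the fundamental function of the target does not determine the degree of compactness even when compactness itself is known.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, Boston, 1988.

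\bibitem{BiSo} M. Sh. Birman and M. Z. Solomyak, Piecewise polynomial approximations of functions of the classes $W_p^\alpha$, \emph{Mat. Sb.} 73 (1967), 331--355.

\bibitem{Ca} B. Carl, Entropy numbers, $s$-numbers, and eigenvalue problems, \emph{J. Funct. Anal.} 41 (1981), 290--306.

\bibitem{CM} P. Cavaliere and Z. Mihula, Compactness of Sobolev-type embeddings with measures, \emph{Commun. Contemp. Math.} 24 (2022).

\bibitem{CR} A. Cianchi and M. Randolfi, On the modulus of continuity of weakly differentiable functions, \emph{Indiana Univ. Math. J.} 60 (2011), 1939--1973.

\bibitem{CDDD} A. Cohen, W. Dahmen, I. Daubechies and R. DeVore, Tree approximation and optimal encoding, \emph{Appl. Comput. Harmon. Anal.} 11 (2001), 192--226.

\bibitem{DS} R. DeVore and K. Scherer, Interpolation of linear operators on Sobolev spaces, \emph{Ann. of Math.} 109 (1979), 583--599.

\bibitem{EG} D. E. Edmunds and P. Gurka, Entropy numbers of limiting embeddings of logarithmic Sobolev spaces into exponential spaces, \emph{Z. Anal. Anwend.} 29 (2010), 235--250.

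\bibitem{EKP} D. E. Edmunds, R. Kerman and L. Pick, Optimal Sobolev imbeddings involving rearrangement-invariant quasinorms, \emph{J. Funct. Anal.} 170 (2000), 307--355.

\bibitem{EN} D. E. Edmunds and Yu. Netrusov, Entropy numbers of embeddings of Sobolev spaces in Zygmund spaces, \emph{Studia Math.} 128 (1998), 71--102.

\bibitem{ET} D. E. Edmunds and H. Triebel, \emph{Function Spaces, Entropy Numbers, Differential Operators}, Cambridge University Press, Cambridge, 1996.

\bibitem{Fan} K. Fan, Minimax theorems, \emph{Proc. Nat. Acad. Sci. U.S.A.} 39 (1953), 42--47.

\bibitem{FPW} B. Franchi, C. P\'erez and R. L. Wheeden, Sharp geometric Poincar\'e inequalities for vector fields and non-doubling measures, \emph{Proc. London Math. Soc.} 80 (2000), 665--689.

\bibitem{KP:06} R. Kerman and L. Pick, Optimal Sobolev imbeddings, \emph{Forum Math.} 18 (2006), 535--570.

\bibitem{KP:08} R. Kerman and L. Pick, Compactness of Sobolev imbeddings involving rearrangement-invariant norms, \emph{Studia Math.} 186 (2008), 127--160.

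\bibitem{Ku} T. K\"uhn, Compact embeddings of Besov spaces in exponential Orlicz spaces, \emph{J. London Math. Soc.} 67 (2003), 235--244.

\bibitem{KS} T. K\"uhn and T. Schonbek, Compact embeddings of Besov spaces into Orlicz and Lorentz--Zygmund spaces, \emph{Houston J. Math.} 31 (2005), 1221--1243.

\bibitem{LMP} J. Lang, Z. Mihula and L. Pick, Compactness of Sobolev embeddings and decay of norms, arXiv:2011.03450.

\bibitem{Li} M. A. Lifshits, Bounds for entropy numbers for some critical operators, \emph{Trans. Amer. Math. Soc.} 364 (2012), 1797--1813.

\bibitem{MZ} N. G. Meyers and W. P. Ziemer, Integral inequalities of Poincar\'e and Wirtinger type for BV functions, \emph{Amer. J. Math.} 99 (1977), 1345--1360.

\bibitem{OP} B. Opic and L. Pick, On generalized Lorentz--Zygmund spaces, \emph{Math. Inequal. Appl.} 2 (1999), 391--467.

\bibitem{Se} A. Seeger, A note on Triebel--Lizorkin spaces, \emph{Banach Center Publ.} 22 (1989), 391--400.

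\bibitem{Sl} L. Slav\'{\i}kov\'a, Compactness of higher-order Sobolev embeddings, \emph{Publ. Mat.} 59 (2015), 373--448.

\bibitem{Te} V. N. Temlyakov, An inequality for the entropy numbers and its application, \emph{J. Approx. Theory} 173 (2013), 110--121.

\bibitem{Tr:II} H. Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, Basel, 1992.

\bibitem{Tr:93} H. Triebel, Approximation numbers and entropy numbers of embeddings of fractional Besov--Sobolev spaces in Orlicz spaces, \emph{Proc. London Math. Soc.} 66 (1993), 589--618.

\bibitem{Tr:III} H. Triebel, \emph{Theory of Function Spaces III}, Birkh\"auser, Basel, 2006.

\end{thebibliography}

\end{document}
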